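\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pd}{pd}

\title{Logarithmic forms on multi-braid arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine generators, a vector space basis and the Hilbert series of the module of logarithmic one-forms on the braid arrangement, in every rank and for every multiplicity. The basis is built from trees. We also show that the local cohomology of this module can encode arbitrary Diophantine equations in the multiplicities.
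\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ of characteristic zero, let $S=\kk[x_0,\ldots,x_\ell]$, and put $\alpha_{ij}=x_i-x_j$. The hyperplanes $H_{ij}=\{\alpha_{ij}=0\}$ form the \textit{braid arrangement} $A_\ell$. A \textit{multiplicity} $\m$ attaches an integer $m_{ij}=m_{ji}\ge 0$ to each of them. We allow the value zero, so every graphic multi-arrangement is included. Ziegler~\cite{Z} associated to $(A_\ell,\m)$ two dual $S$-modules, the module $D(A_\ell,\m)$ of multi-derivations and the module $\Omega^1(A_\ell,\m)$ of logarithmic one-forms. (Definitions are in Section~\ref{sec:notation}.) The multiplicity is called \textit{free} when these modules are free.

Most work on these modules has been about freeness. Terao~\cite{T} treated constant multiplicities. Abe, Nuida and Numata~\cite{ANN} treated multiplicities $m_{ij}=n_i+n_j+\epsilon_{ij}$ with $|\epsilon_{ij}|\le 1$, and the case $\ell=3$ was settled in~\cite{DFMS}. DiPasquale~\cite{D2} characterized freeness by inequalities on the \textit{balanced cone} $m_{ij}\le m_{ik}+m_{jk}+1$. He also conjectured a complete classification, which was recently proved in~\cite{Cls}. Much less is known about the modules themselves when they are not free. For simple graphic arrangements, where all $m_{ij}\le 1$, Abe and Murai~\cite{AM1,AM2} found generators of $\Omega^1$ and combinatorial formulas for its Hilbert series and local cohomology. They ask for the generators, projective dimension and residue ideals for an arbitrary multiplicity~\cite[Problem~8.10]{AM1}.

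In this paper we describe $\Omega^1(A_\ell,\m)$ with no hypothesis on $\m$. For a non-empty set $U\subset\{0,\ldots,\ell\}$, let
\[
\gamma_U=\sum_{i\in U}\frac{dx_i}{\prod_{j\in U\setminus i}(x_i-x_j)}.
\]
Up to sign these are the forms used in~\cite{AM1}. A \textit{tree on} $U$ is a finite tree $\tau$ with a map from $U$ to its vertices whose image contains every leaf. The map need not be injective. We say that $\tau$ \textit{fits} $\m$ if
\[
\dist_\tau(i,j)<m_{ij}\qquad\text{for all distinct } i,j\in U.
\]
Deleting an edge $\epsilon$ of $\tau$ splits $U$ into two non-empty parts. Let $I_\epsilon$ be the part that does not contain $\max U$, and set
\[
\gamma_\tau=\Bigl(\prod_{\epsilon}\partial_{I_\epsilon}\Bigr)\gamma_U,
\qquad \partial_I=\sum_{i\in I}\frac{\partial}{\partial x_i},
\]
where the derivatives act on the coefficients of $\gamma_U$.

We also need a way to remove the first vertex $0$. Let $\m'$ be the restriction of $\m$ to the other vertices. For $n\ge0$, let $\m^{(n)}$ be the multiplicity on the vertex set $\{j\neq 0: m_{0j}>n\}$ given by
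\begin{equation}\label{eq:mn}
m^{(n)}_{jk}=\min\{m_{jk},\; m_{0j}+m_{0k}-1-2n\}.
\end{equation}
Define a polynomial $h_\m(s)$ by taking $h_\m=0$ on the empty vertex set, and otherwise
\begin{equation}\label{eq:rec}
h_\m(s)=1+h_{\m'}(s)+(s-1)\sum_{n\ge0}s^n\,h_{\m^{(n)}}(s).
\end{equation}

\begin{thm}\label{thm:1}
Let $\m$ be any multiplicity on $A_\ell$.
\begin{enumerate}
\item The forms $\gamma_\tau$, for the trees $\tau$ that fit $\m$, generate $\Omega^1(A_\ell,\m)$. Monomial multiples of an explicit subfamily form a $\kk$-basis.
\item The Hilbert series of $\Omega^1(A_\ell,\m)$ is $h_\m(t^{-1})/(1-t)^{\ell+1}$.
\item For all $i$ we have $\Ext^i_S(\Omega^1(A_\ell,\m),S)\cong H^i(\C)$ as graded modules, where $\C$ is the spline complex of $\m$ introduced in~\cite{D1}. In particular, $\pd\Omega^1(A_\ell,\m)=\max\{i: H^i(\C)\ne0\}$.
\end{enumerate}
\end{thm}

\begin{remark}
If $\m$ is free with exponents $d_0,\ldots,d_\ell$, then $h_\m(s)=\sum s^{d_i}$. Comparing Taylor coefficients at $s=1$ gives a sequence of numerical conditions for freeness. The coefficient of $(s-1)^2$ gives the equality of the second local and global mixed products~\cite{ATW}, from which the inequalities of~\cite{D2} were derived.
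\end{remark}

Theorem~\ref{thm:1} implies that the Hilbert function of $\Omega^1(A_\ell,\m)$ is piecewise quasi-polynomial in $\m$ and the degree. One might expect the same of its local cohomology, with a formula of Hochster type extending the one for simple graphs. Our second result shows that this fails. Recall that the modules $\Ext^i_S(-,S)$ are the graded duals of the local cohomology modules, up to a shift.

\begin{thm}\label{thm:2}
Let $r\ge1$ and $\ell=10r+1$. There are multiplicities $\m=\m(a,b)$ on $A_\ell$, depending affine-linearly on $a,b\in\Z_{\ge0}^r$, such that
\[
\dim_\kk\Ext^2_S\bigl(\Omega^1(A_\ell,\m),S\bigr)_{m_{01}+1}=30r^2-11r+\#\{k: b_k=a_k^2\}.
\]
\end{thm}

Together with Corollary~\ref{cor:res}, Theorem~\ref{thm:1} answers the problem of Abe and Murai for generators and residue ideals. For projective dimension we obtain the homological description in Theorem~\ref{thm:1}.(3), but no closed combinatorial rule. We also do not determine the Hilbert series of $D(A_\ell,\m)$ in general.

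Section~\ref{sec:notation} recalls the complex $\C$. In Section~\ref{sec:trees} we use trees to find bases for the duals of its terms, and in Section~\ref{sec:forms} we turn these into a basis of logarithmic forms, proving Theorem~\ref{thm:1}. Theorem~\ref{thm:2} and an undecidability statement are proved in Section~\ref{sec:squares}. Section~\ref{sec:res} treats residues and ends with a conjecture.

\subsection{Examples}
On a single edge of multiplicity $m$, the recursion~\eqref{eq:rec} gives $h=1+s^m$. Here are three larger cases.

\begin{exm}
On $A_3$, let $m_{01}=m_{23}=1$ and let the other four values be $2$. Then $h_{\m'}=h_{\m^{(0)}}=1+s^2+s^3$ and $h_{\m^{(1)}}=1+s$, so $h_\m=1+2s^3+s^4$. This multiplicity is free by~\cite{ANN}, so its exponents are $(0,3,3,4)$. The generator of degree $-4$ is $\partial_{\{0,1\}}\gamma_{\{0,1,2,3\}}$. It comes from the tree with one edge, having $0,1$ at one end and $2,3$ at the other.
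\end{exm}

\begin{exm}
On $A_4$, give multiplicity $1$ to the edges of a five-cycle and multiplicity $2$ to the remaining edges. This is one of the non-free examples in~\cite{D2}. We find
\[
h_{\m'}=1+3s^3,\qquad h_{\m^{(0)}}=1-s+3s^2+s^3,\qquad h_{\m^{(1)}}=1+s.
\]
Hence $h_\m=1+s-4s^2+6s^3+s^4$, and the negative coefficient shows again that $\m$ is not free.
\end{exm}

\begin{exm}
On $A_3$, let $m_{01}=m_{23}=M\ge4$ and let the other values be $1$. This lies outside the balanced cone. A tree that fits $\m$ is either a single vertex, or a path of length less than $M$ on $U=\{0,1\}$ or $U=\{2,3\}$. So $\Omega^1(A_3,\m)$ is generated by the forms $\gamma_U$ together with $d\alpha_{01}/\alpha_{01}^M$ and $d\alpha_{23}/\alpha_{23}^M$. Here $h_\m=1-s+s^2+s^3+2s^M$.
\end{exm}

\section{Notation and preliminaries}\label{sec:notation}

The module of multi-derivations is
\[
D(A_\ell,\m)=\Bigl\{\sum\theta_i\,\partial/\partial x_i \;:\; \theta_i\in S,\ \ \theta_i-\theta_j\in\langle\alpha_{ij}^{m_{ij}}\rangle \text{ for all } i\ne j\Bigr\}.
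\]
Its dual $\Omega^1(A_\ell,\m)=\Hom_S(D(A_\ell,\m),S)$ is a module of rational one-forms. We abbreviate these two modules to $D$ and $\Omega^1$, and we grade them so that $\partial/\partial x_i$ and $dx_i$ have degree zero. Membership in $\Omega^1$ can be tested at the primes of height one, which gives the usual description~\cite{Z}. A rational form $\omega=\sum\omega_i\,dx_i$ with no poles off the arrangement lies in $\Omega^1$ exactly when, for all $i\neq j$, the functions
\begin{equation}\label{eq:log}
\omega_k\ \ (k\ne i,j),\qquad \omega_i+\omega_j,\qquad \alpha_{ij}^{m_{ij}}\omega_i
\end{equation}
have no pole along $H_{ij}$.

For a non-empty set $U\subset\{0,\ldots,\ell\}$, let $J(U)\subset S$ be the ideal generated by the powers $\alpha_{ij}^{m_{ij}}$ for distinct $i,j\in U$. It is zero if $|U|=1$, and it is all of $S$ if one of these $m_{ij}$ vanishes. Put
\[
R_U=\kk[\alpha_{ij}: i,j\in U],\qquad S_U=\kk[x_j: j\notin U\text{ or } j=\max U].
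\]
These are polynomial rings in $|U|-1$ and $\ell+2-|U|$ variables, and $S=R_U\otimes S_U$. We have $S/J(U)=B_U\otimes S_U$, where $B_U$ is the quotient of $R_U$ by the same powers. The algebra $B_U$ is finite-dimensional, so $S/J(U)$ is either zero or Cohen--Macaulay of codimension $|U|-1$. We write $b_{U,\m}(s)$ for the Hilbert series of $B_U$.

The \textit{spline complex} $\C$ of~\cite{D1} has terms
\[
\C^i=\bigoplus_{|U|=i+1}S/J(U),\qquad i\ge0,
\]
and its differential is the simplicial coboundary. By construction $H^0(\C)=D$. The following lemma is due to DiPasquale; we include a short proof.

\begin{lem}[\cite{D1}]\label{lem:codim}
For $i\ge1$, the support of $H^i(\C)$ has codimension at least $i+2$.
\end{lem}

\begin{proof}
Let $\mathfrak p$ be a prime of height at most $i+1$. Call $j$ and $k$ equivalent if $\alpha_{jk}\in\mathfrak p$. Each equivalence class has at most $i+2$ elements, and $(S/J(U))_\mathfrak p=0$ unless $U$ lies in a single class. Thus $\C_\mathfrak p$ is the localization of the direct sum, over the classes $X$, of the complexes $\C(X)$ formed from the subsets of $X$.

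Now $\C(X)$ is the quotient of the cochain complex of a simplex, with coefficients in $S$, by the subcomplex $\mathcal J$ formed by the ideals $J(U)$. Hence $H^i(\C(X))\cong H^{i+1}(\mathcal J)$. This is zero if $|X|\le i+1$. If $|X|=i+2$, it equals $J(X)/\sum_{v\in X}J(X\setminus v)$, which is zero because $|X|\ge3$.
\end{proof}

\section{Power ideals and trees}\label{sec:trees}

In this section we find a basis for the graded dual of $B_U$. For $|U|=4$ this is an interpolation problem at six points of the plane; see~\cite{DFMS,SX}. The use of products of linear forms for such problems comes from zonotopal algebra~\cite{AP,SX}.

Let $P_U=\kk[z_i:i\in U]/\langle\sum_{i\in U} z_i\rangle$. The ring $R_U$ acts on $P_U$, with $\alpha_{ij}$ acting as $\partial/\partial z_i-\partial/\partial z_j$, and this gives a perfect pairing in each degree. For $0\ne F\in P_U$, let $\deg_{ij}F$ be the largest $e$ such that $\alpha_{ij}^e$ does not annihilate $F$. This is the degree of $F$ along a general line in the direction $e_i-e_j$, so it is additive on products. Since $\alpha_{jk}=\alpha_{ik}-\alpha_{ij}$, the binomial theorem gives
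\begin{equation}\label{eq:tri}
\deg_{jk}F\le\deg_{ij}F+\deg_{ik}F.
\end{equation}
With the convention $\deg_{ij}0=-\infty$, the graded dual of $B_U$ is
\[
W_U(\m)=\{F\in P_U:\deg_{ij}F<m_{ij}\text{ for all distinct } i,j\in U\}.
\]

To a tree $\tau$ on $U$ we attach the polynomial
\[
z_\tau=\prod_\epsilon\ \sum_{i\in I_\epsilon}z_i\ \in P_U.
\]
The factor belonging to $\epsilon$ has $\deg_{ij}$ equal to one if $\epsilon$ separates $i$ from $j$, and zero otherwise. Therefore $\deg_{ij}z_\tau=\dist_\tau(i,j)$, and $z_\tau\in W_U(\m)$ whenever $\tau$ fits $\m$.

For the rest of this section we write $0$ for the least element of $U$, and we form $\m^{(n)}$ with respect to this element.

\begin{lem}\label{lem:graft}
Suppose that $|U|\ge2$ and that $0\le n<m_{0j}$ for all $j\in U\setminus0$. Let $\sigma$ be a tree on $U\setminus 0$ that fits $\m^{(n)}$. One can attach a path of length $n$ to some vertex of $\sigma$, and place $0$ at its far end, so that the resulting tree $\tau$ fits $\m$. Moreover, $z_\tau=z_0^nF$ with $F|_{z_0=0}=z_\sigma$.
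\end{lem}

\begin{proof}
For $j\in U\setminus0$, consider the ball in $\sigma$ with center $j$ and radius $\rho_j=m_{0j}-1-n\ge0$. By~\eqref{eq:mn} we have $\dist_\sigma(j,k)\le\rho_j+\rho_k$, so any two of these balls share a vertex. Pairwise intersecting subtrees of a tree have a vertex in common (the Helly property). Attach the path at such a vertex. Then $\dist_\tau(0,j)\le n+\rho_j<m_{0j}$, and $\dist_\tau(j,k)<m^{(n)}_{jk}\le m_{jk}$ for $j,k\ne 0$.

Each new edge contributes the factor $z_0$ to $z_\tau$. Each old edge contributes its old factor, possibly with $z_0$ added. This gives the last statement.
\end{proof}

\begin{defn}\label{def:adm}
We define \textit{admissible sequences} for $(U,\m)$, and a tree $\tau(U,\n)$ for each admissible sequence $\n$, by induction on $|U|$. If $|U|=1$, only the empty sequence is admissible, and its tree is a single vertex. If $|U|\ge2$, a sequence $\n=(n,\n')$ is admissible when
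\begin{enumerate}
\item $0\le n<m_{0j}$ for all $j\in U\setminus0$, and
\item $\n'$ is admissible for $(U\setminus0,\m^{(n)})$.
\end{enumerate}
In that case $\tau(U,\n)$ is obtained from $\tau(U\setminus0,\n')$ as in Lemma~\ref{lem:graft}, using any suitable vertex of attachment.
\end{defn}

The tree $\tau(U,\n)$ fits $\m$, and its number of edges is the sum $|\n|$ of the entries of $\n$.

\begin{prop}\label{prop:W}
The polynomials $z_{\tau(U,\n)}$, for $\n$ admissible, form a basis of $W_U(\m)$. Consequently $b_{U,\m}(s)=\sum_\n s^{|\n|}$.
\end{prop}

\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being clear. Filter $W_U(\m)$ by the subspaces $W^n=W_U(\m)\cap z_0^nP_U$. If $0\ne z_0^nF\in W^n$, additivity of degrees gives
\[
\deg_{0j}F\le m_{0j}-1-n,\qquad \deg_{jk}F\le m_{jk}-1\qquad (j,k\ne0).
\]
So $W^n=0$ unless $n<m_{0j}$ for all $j\in U\setminus 0$. For such $n$, inequality~\eqref{eq:tri} shows that $\deg_{jk}F<m^{(n)}_{jk}$. Setting $z_0=0$ identifies $P_U/\langle z_0\rangle$ with $P_{U\setminus0}$ and does not increase $\deg_{jk}$. Hence $z_0^nF\mapsto F|_{z_0=0}$ induces an injection
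\[
W^n/W^{n+1}\longrightarrow W_{U\setminus0}(\m^{(n)}).
\]
By Lemma~\ref{lem:graft}, it sends $z_{\tau(U,(n,\n'))}$ to $z_{\tau(U\setminus0,\n')}$. The latter polynomials form a basis of the target by induction. So the former give a basis of $W^n/W^{n+1}$, and the result follows by letting $n$ vary.
\end{proof}

\begin{cor}\label{cor:h}
We have $h_\m(s)=\sum_{U}(s-1)^{|U|-1}\,b_{U,\m}(s)$, where $U$ runs over the non-empty subsets of $\{0,\ldots,\ell\}$.
\end{cor}

\begin{proof}
We check that the right side satisfies~\eqref{eq:rec}. The set $\{0\}$ contributes $1$, and the sets not containing $0$ contribute the sum for $\m'$. For any other $U$, Proposition~\ref{prop:W} gives $b_{U,\m}=\sum_n s^n\,b_{U\setminus0,\m^{(n)}}$. Here $n$ runs over the values for which $U\setminus0$ lies in the vertex set of $\m^{(n)}$. These sets therefore contribute the last term of~\eqref{eq:rec}.
\end{proof}

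\section{From trees to logarithmic forms}\label{sec:forms}

We first show that $\C$ is dual to $\Omega^1$. The spectral sequences we use were applied to splines by Schenck~\cite{Sch}, and to $\C$ in~\cite{D1}, where they bound $\pd D$.

\begin{prop}\label{prop:dual}
We have $\Ext^i_S(\Omega^1,S)\cong H^i(\C)$ for all $i$, and the Hilbert series of $\Omega^1$ is
\begin{equation}\label{eq:HS}
\sum_{U\neq\emptyset}\frac{t^{1-|U|}\,b_{U,\m}(t^{-1})}{(1-t)^{\ell+2-|U|}}.
\end{equation}
\end{prop}

\begin{proof}
Consider $\RHom_S(\C,S)$. One spectral sequence for its cohomology has the term $\Ext^j_S(\C^i,S)$ in total degree $j-i$. Since $\C^i$ is zero or Cohen--Macaulay of codimension $i$, these terms vanish for $j\ne i$. So $\RHom_S(\C,S)$ has a single cohomology module $M$, which lies in degree zero and has a filtration with factors $\Ext^i_S(\C^i,S)$.

The other spectral sequence has the term $\Ext^j_S(H^i(\C),S)$ in total degree $j-i$. By Lemma~\ref{lem:codim}, the non-zero terms with $i\ge1$ have total degree at least two. Therefore $M\cong\Hom_S(H^0(\C),S)=\Omega^1$. Thus $\RHom_S(\C,S)\simeq\Omega^1$, and dualizing again gives $\RHom_S(\Omega^1,S)\simeq\C$. This is the first claim.

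If $|U|=i+1$, then $\Ext^i_S(S/J(U),S)=\Ext^i_{R_U}(B_U,R_U)\otimes S_U$. By graded local duality the first factor has Hilbert series $t^{-i}b_{U,\m}(t^{-1})$. Summing over the filtration of $M$ gives~\eqref{eq:HS}.
\end{proof}

\begin{lem}\label{lem:member}
If $\tau$ is a tree on $U$ that fits $\m$, then $\gamma_\tau\in\Omega^1$.
\end{lem}

\begin{proof}
The form $\gamma_\tau$ can have poles only along the $H_{ij}$ with $i,j\in U$. Fix such a pair, write $\gamma_U=\sum\omega_k\,dx_k$, and put $g(x)=\prod_{k\in U\setminus\{i,j\}}(x-x_k)$. Then
\[
\omega_i=\frac{1}{\alpha_{ij}\,g(x_i)},\qquad
\omega_i+\omega_j=\frac{g(x_i)^{-1}-g(x_j)^{-1}}{x_i-x_j}.
\]
So $\omega_i$ has a simple pole along $H_{ij}$, while $\omega_i+\omega_j$ and the $\omega_k$ with $k\ne i,j$ have none.

Differentiation creates no new poles. The operator $\partial_I$ raises the order of a pole along $H_{ij}$ by at most one. It does not raise it when $I$ contains both or neither of $i,j$, since then $\partial_I\alpha_{ij}=0$. Hence the coefficient of $dx_i$ in $\gamma_\tau$ has a pole of order at most $1+\dist_\tau(i,j)\le m_{ij}$, and $\gamma_\tau$ satisfies the conditions~\eqref{eq:log}.
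\end{proof}

\begin{thm}\label{thm:basis}
The forms $\mu\,\gamma_{\tau(U,\n)}$ are a $\kk$-basis of $\Omega^1(A_\ell,\m)$. Here $U$ runs over the non-empty subsets of $\{0,\ldots,\ell\}$, $\n$ over the admissible sequences for $(U,\m)$, and $\mu$ over the monomials of $S_U$.
\end{thm}

\begin{proof}
These forms lie in $\Omega^1$ by Lemma~\ref{lem:member}, and $\gamma_{\tau(U,\n)}$ has degree $1-|U|-|\n|$. By Proposition~\ref{prop:W}, their generating function by degree is~\eqref{eq:HS}. So it suffices to prove that they are linearly independent.

Suppose that $\sum_U\eta_U=0$, where $\eta_U=\sum_\n f_{U,\n}\,\gamma_{\tau(U,\n)}$ and the $f_{U,\n}\in S_U$ are not all zero. Choose $U$ maximal under inclusion such that some $f_{U,\n}$ is non-zero. Put $k=\max U$, and use the coordinates $x_k$ and $u_j=x_k-x_j$ for $j\ne k$.

We examine the coefficient of $dx_k$. In $\eta_{U'}$ it is zero if $k\notin U'$. Otherwise it is a Laurent polynomial in the $u_j$ over $\kk[x_k]$, in which $u_j$ can have a negative exponent only if $j\in U'$. Call a Laurent monomial \textit{full} if every $u_j$ with $j\in U\setminus k$ has a negative exponent. A full monomial can occur in $\eta_{U'}$ only if $U'\supset U$. By the maximality of $U$, the full monomials in $\eta_U$ must sum to zero.

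Identify $P_U$ with $\kk[z_j:j\in U\setminus k]$, and define an injective linear map $L$ on $P_U$ by
\[
L\Bigl(\prod z_j^{c_j}\Bigr)=\prod c_j!\,u_j^{-c_j-1}.
\]
For $j\neq k$ we have $\partial/\partial x_j=-\partial/\partial u_j$, and no set $I_\epsilon$ contains $k$. So the coefficient of $dx_k$ in $\eta_U$ is $\sum_\n f_{U,\n}\,L(z_{\tau(U,\n)})$. The $f_{U,\n}$ are polynomials in $x_k$ and the $u_j$ with $j\notin U$. Hence every monomial in this sum is full, and the sum must vanish. Since $f_{U,\n}$ and $L(z_{\tau(U,\n)})$ involve disjoint sets of variables, Proposition~\ref{prop:W} forces every $f_{U,\n}$ to be zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Part (1) follows from Lemma~\ref{lem:member} and Theorem~\ref{thm:basis}. For part (2), multiply~\eqref{eq:HS} by $(1-t)^{\ell+1}$, put $s=t^{-1}$, and apply Corollary~\ref{cor:h}. Part (3) is the first claim of Proposition~\ref{prop:dual}.
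\end{proof}

A function on a set of lattice points is \textit{piecewise quasi-polynomial} if its domain is a finite union of pieces on each of which it is a polynomial. Here a piece means the intersection of a rational polyhedron with a coset of a sublattice.

\begin{cor}\label{cor:qp}
For fixed $\ell$, the function $(\m,d)\mapsto\dim_\kk\Omega^1(A_\ell,\m)_d$ is piecewise quasi-polynomial.
\end{cor}

\begin{proof}
Each iterate of~\eqref{eq:mn} is a minimum of finitely many affine functions of $(\m,\n)$. So admissibility is a finite system of linear inequalities in $(\m,\n)$. By Theorem~\ref{thm:basis}, our function is a finite sum, over $U$, of the numbers of integer solutions $(\n,\mu)$ of linear systems with parameters $(\m,d)$. Such counting functions are piecewise quasi-polynomial~\cite{W}.
\end{proof}

\section{Detecting squares in local cohomology}\label{sec:squares}

In this section we prove Theorem~\ref{thm:2}. We arrange for a graded piece of $\Ext^2$ to contain the self-stresses of a graph whose edges have prescribed slopes. These slopes are read off from the multiplicities.

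Let $\Lambda$ be a triangle-free graph on the vertices $2,\ldots,\ell$, with its edges oriented arbitrarily. Write $Z(\Lambda)$ for its space of circulations, that is, of one-cycles with coefficients in $\kk$. Fix an integer $N\ge2$ and, for each edge $T$ of $\Lambda$, an integer $s_T$ with $|s_T|\le N-2$. Suppose that $\m$ has the following properties.
\begin{itemize}
\item For $w,w'\in\Lambda$, the value $m_{ww'}$ is $1$ if $\{w,w'\}$ is an edge and $0$ otherwise.
\item $m_{01}=e$, where $e=2N-3$.
\item For every edge $T=\{w,w'\}$,
\[
\min\{m_{0w},m_{0w'}\}=N+s_T,\qquad \min\{m_{1w},m_{1w'}\}=N-s_T.
\]
\end{itemize}
For $g\in Z(\Lambda)$, let $sg$ denote the one-chain $T\mapsto s_T\,g(T)$.

\begin{prop}\label{prop:stress}
In this situation, the dimension of $\Ext^2_S(\Omega^1,S)_{e+1}$ is
\[
\dim Z(\Lambda)+\sum_{w\in\Lambda}\dim Z(\Lambda-w)+\dim\{g\in Z(\Lambda): sg\in Z(\Lambda)\}.
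\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:dual} we must compute $H^2(\C)_{e+1}$.

\smallskip\noindent\textit{A presentation of $H^2(\C)$.}
Let $T$ be a vertex or an edge of $\Lambda$. In $S/J(T)$ the variables $x_w$ with $w\in T$ coincide. Put $y_i=x_w-x_i$ for $i=0,1$, and let $p=\min_{w\in T}m_{0w}$ and $q=\min_{w\in T}m_{1w}$. The summands of $\C$ indexed by the sets $U$ with $U\cap\Lambda=T$ form the complex
\[
E_T:\quad \bar S\longrightarrow \bar S/\langle y_0^p\rangle\oplus \bar S/\langle y_1^q\rangle\longrightarrow \bar S/\langle y_0^p,y_1^q,\alpha_{01}^e\rangle,\qquad \bar S=S/J(T),
\]
which we place in degrees $0,1,2$. Its last map is onto, so $H^2(E_T)=0$. The cokernel of its first map is $\bar S/\langle y_0^p,y_1^q\rangle$. Hence $H^1(E_T)$ is cyclic, generated by the class of $\alpha_{01}^e$, and
\[
H^1(E_T)\cong(\bar S/\mathfrak a_T)(-e),\qquad \mathfrak a_T=\langle y_0^p,y_1^q\rangle:\alpha_{01}^e.
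\]

Let $\C'\subset\C$ be the subcomplex indexed by the sets that meet $\Lambda$. The quotient $\C/\C'$ is the surjection $S^2\to S/\langle\alpha_{01}^e\rangle$, so $H^2(\C)=H^2(\C')$. Since $\Lambda$ has no triangles, there is an exact sequence of complexes
\[
0\to\bigoplus_{\text{edges }T}E_T[-1]\to\C'\to\bigoplus_{\text{vertices }w}E_w\to0.
\]
Thus $H^2(\C)$ is the cokernel of $\bigoplus_wH^1(E_w)\to\bigoplus_TH^1(E_T)$. On the generators $\alpha_{01}^e$, this map is the coboundary $\delta$ of $\Lambda$. We conclude that
\begin{equation}\label{eq:pres}
H^2(\C)(e)\cong\operatorname{coker}\Bigl(\bigoplus_w S\xrightarrow{\ \delta\ }\bigoplus_{T=\{w,w'\}}S/(\langle x_w-x_{w'}\rangle+\mathfrak a_T)\Bigr).
\end{equation}

\smallskip\noindent\textit{The linear part of $\mathfrak a_T$.}
For an edge $T$ we have $p,q\ge2$ and $p+q=e+3$. Also $\alpha_{01}=y_1-y_0$. The monomial $y_0^{p-1}y_1^{q-2}$ occurs in $\alpha_{01}^e$, so $\mathfrak a_T$ is a proper ideal. In degree $e+1$, the ring $\kk[y_0,y_1]/\langle y_0^p,y_1^q\rangle$ is spanned by $y_0^{p-1}y_1^{q-1}$. The coefficient of this monomial in $(c_0y_0+c_1y_1)\alpha_{01}^e$ is
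\[
\pm\Bigl(c_0\binom{e}{p-2}-c_1\binom{e}{p-1}\Bigr).
\]
Since $\binom{e}{p-1}/\binom{e}{p-2}=(q-1)/(p-1)$, the linear forms in $\mathfrak a_T$ are the multiples of
\[
\lambda_T=(q-1)y_0+(p-1)y_1=(N-1)(y_0+y_1)-s_T(y_0-y_1).
\]

\smallskip\noindent\textit{The dimension count.}
We dualize the part of degree one in~\eqref{eq:pres}. An element of the dual is a tuple $(f_0,\ldots,f_\ell)$ of circulations such that, for each edge $T=\{w,w'\}$, the forms $x_w-x_{w'}$ and $\lambda_T$ vanish at the point $(f_0(T),\ldots,f_\ell(T))$.

The first condition says that $f(T):=f_w(T)=f_{w'}(T)$ is a well-defined one-chain. It agrees with the circulation $f_w$ on all edges at $w$, so $f$ is itself a circulation. Therefore the circulations $f_w$ with $w\in\Lambda$ amount to a free choice of $f\in Z(\Lambda)$ and of the differences $f_w-f\in Z(\Lambda-w)$. This accounts for the first two terms in the statement.

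Now put $g_i=f-f_i$ for $i=0,1$. The second condition reads
\[
(N-1)(g_0+g_1)=s\,(g_0-g_1).
\]
Its solutions $(g_0,g_1)\in Z(\Lambda)^2$ correspond to the circulations $g=g_0-g_1$ for which $sg$ is also a circulation. This gives the third term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\Lambda$ be the disjoint union of $r$ copies of the complete graph $K_4$, with every edge subdivided once. It is triangle-free and has $10r$ vertices. Call the original vertices of a copy $v_1,\ldots,v_4$. On the $k$th copy, give both halves of the edge $v_iv_j$ the value $s_{ij}$, where
\[
(s_{12},s_{13},s_{23},s_{14},s_{24},s_{34})=(0,\,-1,\,1,\,a_k,\,1-a_k,\,1-2b_k).
\]
Let $N=3+\sum_k(a_k+2b_k)$, so that $|s_{ij}|\le N-2$. If $w$ subdivides the edge $v_iv_j$, set $m_{0w}=N+s_{ij}$ and $m_{1w}=N-s_{ij}$. If $w$ is an original vertex, set $m_{0w}=m_{1w}=2N$. Define the other values of $\m$ as required for Proposition~\ref{prop:stress}. All values are affine-linear in $(a,b)$.

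We have $\dim Z(\Lambda)=3r$. Removing an original vertex lowers this dimension by two, and removing a subdividing vertex lowers it by one. So the first two terms in Proposition~\ref{prop:stress} add up to
\[
3r+4r(3r-2)+6r(3r-1)=30r^2-11r.
\]

The third term is a sum over the copies, and we drop the index $k$. A circulation $g$ on one copy is determined by its values $\xi_1,\xi_2,\xi_3$ on $v_1\to v_2$, $v_2\to v_3$ and $v_3\to v_1$. Its values on the edges from $v_4$ to $v_1,v_2,v_3$ are then $\xi_1-\xi_3$, $\xi_2-\xi_1$ and $\xi_3-\xi_2$. The chain $sg$ is a circulation exactly when it is conserved at $v_1,v_2,v_3$, that is, when
\[
a\xi_1=(a+1)\xi_3,\qquad a\xi_2=(a-1)\xi_1,\qquad b\xi_2=(b-1)\xi_3.
\]
The first two equations are independent for every $a$, and their solutions are the multiples of $(a^2+a,\,a^2-1,\,a^2)$. This vector satisfies the third equation if and only if $b=a^2$. So the copy contributes one if $b=a^2$ and zero otherwise.
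\end{proof}

\begin{cor}\label{cor:wild}
Put $E(\m,d)=\dim_\kk\Ext^2_S(\Omega^1(A_\ell,\m),S)_d$.
\begin{enumerate}
\item For $\ell=11$, the function $E$ is not piecewise quasi-polynomial.
\item No algorithm decides, given $\ell$, an integer $c$, and a finite system of linear equations and inequalities in $(\m,d)$, whether some integer solution satisfies $E(\m,d)=c$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose that $E$ is piecewise quasi-polynomial. By Theorem~\ref{thm:2} with $r=1$, so is the indicator function of the parabola $b=a^2$ in $\Z_{\ge0}^2$. Each piece is a finite union of sets of the form $v+\Z_{\ge0}w_1+\cdots+\Z_{\ge0}w_k$, and a polynomial that is bounded on such a set is constant on it. So the lattice points of the parabola form a finite union of such sets. There are infinitely many of these points, so the parabola would contain infinitely many collinear points. This is impossible.

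(2) The equation $z=xy$ is equivalent to $(x+y)^2=x^2+y^2+2z$. So, after adding variables, any Diophantine equation over $\Z_{\ge0}$ becomes a system of linear equations in $a,b\in\Z_{\ge0}^r$ together with the equations $b_k=a_k^2$ for $1\le k\le r$. The pairs $(\m(a,b),m_{01}+1)$ are cut out by linear conditions, and each $a_k$ and $b_k$ can be recovered from $\m(a,b)$ by an affine function. By Theorem~\ref{thm:2}, the quadratic equations all hold exactly when $E=30r^2-10r$. An algorithm as in the statement would therefore solve Hilbert's tenth problem, which is undecidable~\cite{Mat}.
\end{proof}

\section{Residues and a conjecture}\label{sec:res}

Suppose that $m_{01}\ge1$, and let $\m^-$ be obtained from $\m$ by lowering $m_{01}$ by one. By~\eqref{eq:log}, the map
\[
\operatorname{res}\Bigl(\sum\omega_i\,dx_i\Bigr)=(\alpha_{01}^{m_{01}}\omega_0)\big|_{x_0=x_1}
\]
is defined on $\Omega^1(A_\ell,\m)$ and has kernel $\Omega^1(A_\ell,\m^-)$. Its image $\mathcal R$ is a fractional ideal of $S/\langle\alpha_{01}\rangle$. For a simple arrangement, clearing denominators in $\mathcal R$ gives the residue ideal of~\cite{AM1}.

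\begin{cor}\label{cor:res}
The fractional ideal $\mathcal R$ is generated by the functions
\[
\Bigl(\prod_\epsilon\partial_{I'_\epsilon}\Bigr)\prod_{k\in U\setminus\{0,1\}}\frac1{x_0-x_k},
\]
one for each tree $\tau$ on a set $U\supset\{0,1\}$ that fits $\m$ and has $\dist_\tau(0,1)=m_{01}-1$. Here $\epsilon$ runs over the edges of $\tau$ off the path from $0$ to $1$, and $I'_\epsilon$ is the side of $\epsilon$ containing neither $0$ nor $1$. The Hilbert series of $\mathcal R$ is
\[
t^{m_{01}}\,\frac{h_\m(t^{-1})-h_{\m^-}(t^{-1})}{(1-t)^{\ell+1}}.
\]
\end{cor}

\begin{proof}
The Hilbert series follows from Theorem~\ref{thm:1}.(2), since $\operatorname{res}$ raises degrees by $m_{01}$. By Theorem~\ref{thm:1}.(1), the elements $\operatorname{res}(\gamma_\tau)$ generate $\mathcal R$. A tree that fits $\m$ but is not of the stated kind also fits $\m^-$, so it contributes zero.

For the remaining trees, note that $\partial_U\gamma_U=0$. We may therefore use either side of each edge in the definition of $\gamma_\tau$, at the cost of a sign. The coefficient of $dx_0$ in $\gamma_U$ is $\alpha_{01}^{-1}\prod_{k\in U\setminus\{0,1\}}(x_0-x_k)^{-1}$. The operators $\partial_{I'_\epsilon}$ act only on the product. The $m_{01}-1$ operators from the path produce a pole of order $m_{01}$ only when all of them fall on $\alpha_{01}^{-1}$. Thus $\operatorname{res}(\gamma_\tau)$ is $\pm(m_{01}-1)!$ times the displayed function.
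\end{proof}

The multiplicities in Theorem~\ref{thm:2} all have $\pd\Omega^1=2$, because $\C^3$ is the last non-zero term of $\C$ and $H^3(\C)=0$. So that theorem does not rule out a piecewise linear answer for projective dimension, and it says nothing about $H^0(\C)=D$. We expect both to behave like the Hilbert function in Corollary~\ref{cor:qp}.

\begin{conj}
For fixed $\ell$, the functions $\m\mapsto\pd\Omega^1(A_\ell,\m)$ and $(\m,d)\mapsto\dim_\kk D(A_\ell,\m)_d$ are piecewise quasi-polynomial.
\end{conj}

\begin{remark}
The first part predicts that each set $\{\m:\pd\Omega^1(A_\ell,\m)=p\}$ is described by finitely many linear inequalities and congruences. For positive multiplicities and $p=0$, this follows from the classification in~\cite{D2,Cls}.
\end{remark}

\end{document}
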